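# Chromatic convergence by exchanging two limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Barthel's theorem that a connective spectrum of finite projective $BP$-dimension is the limit of its chromatic tower. The proof consists of one induction on projective dimension and one exchange of limits. It uses neither Johnson–Wilson theory nor estimates on Adams–Novikov filtration. We also give a short proof that chromatic completion differs from harmonic localization. As a further application, we show that every suspension spectrum is chromatically complete.

## 1. Results and previous work

All spectra are localized at a prime $p$, and all limits of spectra are homotopy limits. Write $L_n$ for $E(n)$-localization. A spectrum $X$ is *chromatically complete* if $X\to\lim_n L_nX$ is an equivalence.

Our main purpose is to reprove the main theorem of [Bar], Theorem 3.8 there.

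**Theorem A (Barthel).** *If $X$ is bounded below and $BP_*X$ has finite projective dimension over $BP_*$, then $X$ is chromatically complete.*

No finite type hypothesis is made.

**Previous proofs.** Hopkins and Ravenel proved the theorem for finite spectra [Rav92, §8.6]; see also [Lur]. The only proof of the full statement that I know of is Barthel's. It has four steps.

1. Extend the Johnson–Wilson theory [JW], which relates projective dimension to $BP\langle m\rangle$-homology, beyond finite type. Deduce that $BP_*X$ has no $v_m$-torsion for large $m$.
2. Show that the maps between the fibers of $X\to L_mX$ are zero in $BP$-homology for large $m$.
3. Use a degreewise bound on Adams–Novikov filtration in these fibers, derived from the smash product theorem.
4. Show that long composites of the maps in step 2 raise filtration past this bound.

Two other arguments use descent, and the idea of reducing to modules is present in both. Barthel and Heard prove an algebraic analogue for comodules of finite projective dimension, by reduction to $BP_*$-modules [BH, Theorem 7.12]. They note that the topological theorem does not follow formally, because a spectral sequence might fail to converge. Gregoric [Gre] recovers the case of finite spectra, using a spectral moduli stack and Goerss's algebraic convergence theorem for coherent sheaves.

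**What is new.** The proof in §3 dispenses with steps 1, 2 and 4, and replaces step 3 by a two-line thick subcategory argument. We never study torsion in $BP_*X$. We resolve $BP\wedge X$ by free module spectra and exchange limits at the level of spectra. Thus no spectral sequence, coherence condition or algebraic convergence theorem is needed.

We keep only the two standard facts in §2, both of which also underlie Barthel's proof. In particular, we do not assume chromatic convergence for finite spectra. The proof also identifies the fiber of $X\to\lim_nL_nX$ when $X$ is not bounded below.

The remaining sections are not needed for Theorem A. Section 4 gives a short proof of the other result announced in [Bar].

**Theorem B (Barthel).** *There is a harmonic spectrum that is not chromatically complete.*

Section 5 answers the question that motivated [Bar] and was left open there. To my knowledge this result is new. It strengthens the theorem of Hopkins and Ravenel that suspension spectra are harmonic [HR].

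**Theorem C.** *Every suspension spectrum is chromatically complete.*

## 2. Standard background

Let $S$ be the $p$-local sphere, and put
$$C_nX=\operatorname{fib}(X\to L_nX),\qquad \Phi(X)=\lim_n C_nX .$$
The functor $\Phi$ preserves cofiber sequences, and $X$ is chromatically complete exactly when $\Phi(X)=0$.

A *module* means a module spectrum over the $\mathbb E_4$-ring $BP$ [BM]. A module is *free* if it is a wedge of suspensions of $BP$. We put $v_0=p$.

**Fact 1 (the smash product theorem of Hopkins and Ravenel).** *There is a natural equivalence $L_nX\simeq L_nS\wedge X$, and $L_nS$ lies in the thick subcategory generated by the spectra of the form $BP\wedge Z$.*

See [Rav92, Theorem 7.5.6 and Chapter 8]. The second assertion is stated in [Mat, Theorem 4.18] with Morava $E$-theory $E_n$ in place of $BP$. That version implies ours, since $E_n$ is a retract of $BP\wedge E_n$. Fact 1 concerns one height at a time. It applies equally to spectra such as $H\mathbb F_p$, for which chromatic convergence fails.

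**Fact 2 (Ravenel [Rav84, §6]).** *The maps $C_{n+1}BP\to C_nBP$ are zero on homotopy groups.*

We recall the reason. Starting from $\Gamma_{-1}=BP$, form fiber sequences of modules
$$\Gamma_n\longrightarrow\Gamma_{n-1}\longrightarrow T_n:=v_n^{-1}\Gamma_{n-1}.$$
By induction, the second map is injective on homotopy and
$$\pi_*\Gamma_n=\Sigma^{-n-1}BP_*/(v_0^\infty,\dots,v_n^\infty).$$
So the first map is zero on homotopy.

It remains to identify $\Gamma_n$ with $C_nBP$. The spectra $E(n)$, $v_n^{-1}BP$ and $K(0)\vee\dots\vee K(n)$ are Bousfield equivalent [Rav84, Theorem 2.1]. The cofiber of $\Gamma_n\to BP$ is built from the $v_j^{-1}BP$-modules $T_j$ with $j\le n$, so it is $E(n)$-local. For $j\le n$ we have $v_j^{-1}\Gamma_n=0$, while $v_j$ is a unit in $K(j)_*BP$. Hence $\Gamma_n$ is $E(n)$-acyclic.

**The Adams tower.** Let $I$ be the fiber of the unit $S\to BP$. For a spectrum $X$, put $X_s=I^{\wedge s}\wedge X$. There are cofiber sequences
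$$X_{s+1}\longrightarrow X_s\longrightarrow BP\wedge X_s. \tag{1}$$
The multiplication of $BP$ splits $BP\wedge S\to BP\wedge BP$, so $BP\wedge I\to BP$ is null. Since $BP_*BP=BP_*[t_1,t_2,\dots]$, the module $BP\wedge I$ is free on generators of positive degree. Therefore
$$BP\wedge X_s\ \text{ is, as a module, a wedge of copies of }\ \Sigma^d BP\wedge X\ \text{ for various } d\ge0. \tag{2}$$
Finally, $\pi_jI=0$ for $j\le0$. So if $X$ is bounded below, the connectivity of $X_s$ tends to infinity and $\lim_sX_s=0$.

## 3. Proof of Theorem A

**Lemma 1.** *If $M$ is a module and $\pi_*M$ has finite projective dimension, then $\Phi(M)=0$.*

*Proof.* Suppose first that $\pi_*M$ is projective. The natural map
$$\pi_*(Z\wedge BP)\otimes_{BP_*}\pi_*M\longrightarrow\pi_*(Z\wedge M)$$
is an isomorphism, since both sides are homology theories in $Z$ and they agree on $S$. Taking $Z=C_nS$ gives $\pi_*C_nM\cong\pi_*C_nBP\otimes_{BP_*}\pi_*M$. All maps in this tower are zero by Fact 2, so $\Phi(M)=0$.

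Otherwise, choose a map from a free module $F\to M$ that is onto on homotopy. Its fiber $M'$ has homotopy of smaller projective dimension. By induction $\Phi(M')=\Phi(F)=0$, so $\Phi(M)=0$. ∎

**Lemma 2.** *If $\Phi(BP\wedge X_s)=0$ for all $s$, then $\Phi(X)\simeq\lim_sX_s$.*

*Proof.* The spectra $T$ with $\lim_s(T\wedge X_s)=0$ form a thick subcategory. It contains each $BP\wedge Z$, because in that case the maps in the tower are null. By Fact 1 it contains $L_nS$. Thus $\lim_sL_nX_s=0$, and the natural map $\lim_sC_nX_s\to\lim_sX_s$ is an equivalence for each $n$.

By (1) and the hypothesis, each map $\Phi(X_{s+1})\to\Phi(X_s)$ is an equivalence. Hence
$$\Phi(X)\simeq\lim_s\Phi(X_s)=\lim_s\lim_nC_nX_s\simeq\lim_n\lim_sC_nX_s\simeq\lim_sX_s. \qquad ∎$$

*Proof of Theorem A.* By (2), each $\pi_*(BP\wedge X_s)$ is a direct sum of shifts of $BP_*X$, so it has finite projective dimension. Lemmas 1 and 2 give $\Phi(X)\simeq\lim_sX_s$. This is zero because $X$ is bounded below. ∎

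**Remark (unbounded spectra).** Boundedness was used only in the last sentence. So an arbitrary spectrum of finite projective $BP$-dimension is chromatically complete if and only if $\lim_sX_s=0$, that is, if and only if it is $BP$-nilpotent complete.

**Remark (pro-triviality).** Barthel's proof also shows that each tower $\{\pi_iC_nX\}_n$ is pro-zero. This can be recovered from Theorem A. Applying the theorem to a countable wedge of copies of $X$ shows that $\lim$ and $\lim^1$ of $\{\bigoplus_{\mathbb N}\pi_iC_nX\}_n$ vanish. A tower of abelian groups $\{G_n\}$ with $\lim^1\bigoplus_{\mathbb N}G_n=0$ is Mittag-Leffler [Emm], and a Mittag-Leffler tower with zero limit is pro-zero.

## 4. Proof of Theorem B

For $n\ge1$, the spectrum $T_n$ of §2 is $E(n)$-local and $E(n-1)$-acyclic. Its homotopy is nonzero, $p$-divisible and $p$-power torsion. So it has a suspension $A_n$ with an element of order $p^n$ in $\pi_0$. Put $W=\bigvee_{n\ge1}A_n$. Then
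$$L_mW=A_1\vee\dots\vee A_m,\qquad \lim_mL_mW=\prod_{n\geq 1}A_n,$$
and $\pi_0$ of this product contains an element of infinite order.

Let $L_\infty W$ be the harmonic localization of $W$, that is, its localization at $\bigvee_{n\ge0}K(n)$. It has the same chromatic tower as $W$. In particular it is rationally trivial, whereas the limit of that tower is not. So $L_\infty W$ is harmonic and not chromatically complete. ∎

## 5. Proof of Theorem C

A space can have infinite projective $BP$-dimension, so we need another way to verify the hypothesis of Lemma 2. It is supplied by the following uniform bound.

**Proposition 3.** *For every pointed space $Y$, every $n\ge0$, every integer $i$ and every $s>\max(i,n)$, the map*
$$\pi_i(\Gamma_{n+s}\wedge Y)\longrightarrow\pi_i(\Gamma_n\wedge Y)$$
*is zero.*

*Proof of Theorem C from Proposition 3.* Let $X=\Sigma^\infty Y$. By (2) and Fact 1, the tower $\{\pi_iC_n(BP\wedge X_t)\}_n$ is a direct sum of towers $\{\pi_{i-d}(\Gamma_n\wedge Y)\}_n$ with $d\ge0$. For $s>\max(i,n)$, the map from stage $n+s$ to stage $n$ is zero on every summand. So the tower is pro-zero, and $\Phi(BP\wedge X_t)=0$ for all $t$. Lemma 2 gives $\Phi(X)\simeq\lim_tX_t=0$. ∎

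### 5.1. Two classical theorems

For $k\ge-1$, let $BP\langle k\rangle$ be the module $BP/(v_{k+1},v_{k+2},\dots)$. Thus $BP\langle-1\rangle=H\mathbb F_p$, and there are cofiber sequences of modules
$$BP\langle k+1\rangle\longrightarrow BP\langle k\rangle\longrightarrow\Sigma^{2p^{k+1}-1}BP\langle k+1\rangle. \tag{3}$$
Put $f(k)=2(1+p+\dots+p^k)$ and $f(-1)=0$.

**Wilson's theorem** [Wil, §5]. *For a finite pointed complex $Y$, the map of reduced cohomology groups $BP^a(Y)\to BP\langle k\rangle^a(Y)$ is onto for $a\le f(k)$.* (The case $k=-1$ is trivial.)

**Landweber's filtration theorem** [Lan]. *The $BP$-homology of a finite spectrum has a finite filtration whose quotients are shifts of the modules $BP_*/(v_0,\dots,v_{j-1})$, with $j\ge0$.*

### 5.2. A minimal resolution

Homology commutes with filtered colimits, so it suffices to prove Proposition 3 for a finite complex $Y$. Fix one.

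Brackets $[-,-]$ denote homotopy classes of module maps. A *ghost* is a module map that is zero on homotopy groups. For a module $M$, write
$$M^a=\pi_{-a}M,\qquad M\langle k\rangle=BP\langle k\rangle\wedge_{BP}M.$$

Let $M_0=BP\wedge DY$, where $DY$ is the Spanier–Whitehead dual of $\Sigma^\infty Y$. Then $M_0\langle k\rangle^a=BP\langle k\rangle^a(Y)$, and $[\Sigma^iM_0,N]=\pi_i(N\wedge Y)$ for every module $N$.

The graded ring $BP_*$ is coherent and local, with maximal ideal $\mathfrak m=(v_0,v_1,\dots)$. We can therefore construct fiber sequences of finite cell modules
$$M_{s+1}\longrightarrow F_s\longrightarrow M_s,$$
where $F_s$ is free on a minimal set of generators of $\pi_*M_s$. By minimality, $\pi_*M_{s+1}\subseteq\mathfrak m\,\pi_*F_s$.

Put $P_s=\Sigma^sM_s$. The connecting maps
$$P_0\to P_1\to P_2\to\cdots$$
are ghosts. Every ghost out of $P_s$ vanishes on the free module $\Sigma^sF_s$, so it factors through $P_{s+1}$.

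The next lemma is the only place where we use that $Y$ is a space. It was suggested by the degree bounds in the unstable Landweber filtration of [BJW, §21], although the proof does not use them.

**Lemma 4.** *If $s\ge1$ and $i<s$, then $[\Sigma^iP_s,BP]=0$.*

*Proof.* We prove the following statements by induction on $s\geq 0$, for all $k\ge-1$ at once.

- $(a_s)$ The map $M_s^a\to M_s\langle k\rangle^a$ is onto for $a\le f(k)+2s$.
- $(b_s)$ The map $M_{s+1}\langle k\rangle^a\to F_s\langle k\rangle^a$ is injective for $a\le f(k)+2s+1$.

Statement $(a_0)$ is Wilson's theorem. Assume $(a_s)$. Since $F_s^a\to M_s^a$ is onto, so is $F_s\langle k\rangle^a\to M_s\langle k\rangle^a$ for $a\le f(k)+2s$. The long exact sequence gives $(b_s)$.

To prove $(a_{s+1})$, let $z\in M_{s+1}\langle k\rangle^a$ with $a\le f(k)+2s+2$. By (3), the obstruction to lifting $z$ to $M_{s+1}\langle k+1\rangle^a$ lies in $M_{s+1}\langle k+1\rangle^b$, where
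$$b=a+2p^{k+1}-1\le f(k+1)+2s+1.$$
Its image in $F_s\langle k+1\rangle^b$ is zero, because all such obstructions vanish for a free module. By $(b_s)$, the obstruction itself is zero. Since $f$ is increasing, we can repeat this and lift $z$ to $M_{s+1}\langle l\rangle^a$ for any $l>k$. For large $l$ this group equals $M_{s+1}^a$, since $M_{s+1}$ is bounded below. This completes the induction.

Now let $a\le2s+1$, and consider
$$M_{s+1}^a\longrightarrow M_{s+1}\langle-1\rangle^a\longrightarrow F_s\langle-1\rangle^a.$$
The first map is onto, the second is injective, and the composite is zero by minimality. So the middle group vanishes.

Reindexing, for $s\ge1$ the homotopy of $H\mathbb F_p\wedge_{BP}P_s$ lies in degrees $\le-s$. Let $P_s^\vee$ be the $BP$-linear dual of the finite module $P_s$. By duality, the homotopy of $H\mathbb F_p\wedge_{BP}P_s^\vee$ lies in degrees $\ge s$.

If $P_s^\vee\ne0$, its lowest nonzero homotopy group is finitely generated over $\mathbb Z_{(p)}$. The reduction of this group mod $p$ is therefore nonzero, and it is the homotopy group of $H\mathbb F_p\wedge_{BP}P_s^\vee$ in the same degree. Hence $[\Sigma^iP_s,BP]=\pi_iP_s^\vee=0$ for $i<s$. ∎

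**Lemma 5.** *For $r,n\ge0$, every module map from $P_{r+n+1}$ to a shift of $L_nBP$ restricts to zero on $P_r$.*

*Proof.* First we claim that
$$\operatorname{Ext}^t_{BP_*}\bigl(BP_*/(v_0,\dots,v_{j-1}),\,\pi_*T_k\bigr)=0\qquad(t>0,\ \ j,k\ge0).$$
Up to a shift, $\pi_*T_k=v_k^{-1}BP_*/(v_0^\infty,\dots,v_{k-1}^\infty)$. Compute Ext with the Koszul complex on $v_0,\dots,v_{j-1}$. If $j>k$, the complex is acyclic because $v_k$ acts invertibly. If $j\le k$, each $v_l$ with $l<j$ acts surjectively on the submodule annihilated by $v_0,\dots,v_{l-1}$, so the complex has cohomology only in degree zero. This proves the claim.

By Landweber's theorem, $\operatorname{Ext}^t(\pi_*P_0,\pi_*T_k)=0$ for $t>0$. The same holds for each $\pi_*P_r$, which is a shifted syzygy of $\pi_*P_0$. The universal coefficient spectral sequence [EKMM, IV.4.1] therefore collapses to
$$[P_r,T_k]_*\cong\operatorname{Hom}_{BP_*}(\pi_*P_r,\pi_*T_k).$$
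So every ghost from $P_r$ to a shift of $T_k$ is null.

Now induct on $n$, using the fiber sequences $T_n\to L_nBP\to L_{n-1}BP$, with $L_{-1}BP=0$. We suppress shifts. Given $P_{r+n+1}\to L_nBP$, its composite to $L_{n-1}BP$ vanishes on $P_{r+1}$ by induction. So its restriction to $P_{r+1}$ lifts to $T_n$. Restricting this lift to $P_r$ gives a ghost, which is null. ∎

*Proof of Proposition 3.* An element of $\pi_i(\Gamma_{n+s}\wedge Y)$ is a module map $\Sigma^iP_0\to\Gamma_{n+s}$. By Fact 2, the map $\Gamma_{n+s}\to\Gamma_n$ is a composite of $s$ ghosts. Applying the factorization property of ghosts $s$ times, we see that the image of our element factors as
$$\Sigma^iP_0\longrightarrow\Sigma^iP_s\xrightarrow{\ g\ }\Gamma_n.$$
Since $s>i$, Lemma 4 shows that the composite of $g$ with $\Gamma_n\to BP$ is null. So $g$ lifts to $\Sigma^{-1}L_nBP$. Since $s>n$, Lemma 5 shows that this lift vanishes on $\Sigma^iP_0$. ∎
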